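\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\Asso}{\mathsf{Asso}}
\newcommand{\Fan}{\mathcal{F}^{\mathbf{g}}}
\newcommand{\dotprod}[2]{\langle\, #1 \mid #2 \,\rangle}
\newcommand{\defn}[1]{\textsl{#1}}

\title[Polytopality of $\mathbf{g}$-vector fans from the Laurent phenomenon]{Polytopality of finite type $\mathbf{g}$-vector fans \\ from the Laurent phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

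\begin{document}

\begin{abstract}
We give a short proof of the theorem of C.~Hohlweg, V.~Pilaud and S.~Stella that every finite type $\g$-vector fan is the normal fan of a generalized associahedron.
The height of the facet of a cluster variable is the sum of the degrees, in the coefficients, of its Laurent expansions.
The proof rests on the Laurent phenomenon alone: sign-coherence and the fan property are obtained along the way.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

The cluster variables and the clusters of a finite type cluster algebra of S.~Fomin and A.~Zelevinsky~\cite{FZ1, FZ2} can be seen as the facets and the vertices of a simple polytope, called a \defn{generalized associahedron}.
The first such polytopes are due to F.~Chapoton, S.~Fomin and A.~Zelevinsky~\cite{CFZ}.
C.~Hohlweg, C.~Lange and H.~Thomas~\cite{HLT} found others, whose normal fans are the $\g$-vector fans of acyclic initial seeds, and S.~Stella~\cite{Stella} recovered them with the methods of~\cite{CFZ}.
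The acyclicity assumption was removed by C.~Hohlweg, V.~Pilaud and S.~Stella.

\begin{theorem}[\cite{HPS}]
\label{thm:main}
Let~$B_\circ$ be a skew-symmetrizable exchange matrix of finite type, acyclic or not.
Then there is a generalized associahedron whose normal fan is the $\g$-vector fan~$\Fan(B_\circ)$.
\end{theorem}

The proof in~\cite{HPS} assembles three substantial results: the sign-coherence of $\cv$-vectors and the resulting duality with $\g$-vectors~\cite{DWZ, GHKK, NZ}, the fact that the $\g$-vector cones form a complete fan~\cite{ReadingSpeyer, Reading}, and an inequality on root systems~\cite[Lem.~2.4]{CFZ}, reached through the finite type classification.
Later proofs, of the whole statement or of large parts of it, bring in representation theory.
A.~Padrol, Y.~Palu, V.~Pilaud and P.-G.~Plamondon~\cite{PPPP} use cluster categories to describe all realizations of the fan, while~\cite{BCDMTY, Fei, AHL, AHIKM} work with Newton polytopes of $F$-polynomials or of modules.

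The proof given here needs none of this.
In the cluster algebra with principal coefficients~$y_1, \dots, y_n$, expand a cluster variable~$z$ in a cluster~$T$, and let~$\deg_T(z)$ be the total degree of this expansion in~$y_1, \dots, y_n$.
Summing over all clusters, set
\[
h(z) := \sum_T \deg_T(z).
\]

\begin{theorem}
\label{thm:explicit}
If~$B_\circ$ is of finite type, then the inequalities~$\dotprod{\g(z)}{v} \le h(z)$, for all cluster variables~$z$, are the facet description of a generalized associahedron with normal fan~$\Fan(B_\circ)$.
\end{theorem}

The reason is the following.
Write~$\g(z) = \sum_j a_j \, \g(x_j)$ in the basis given by a cluster~$X$.
Setting the coefficients to zero shows that~$\prod_j x_j^{a_j}$ is a term of the expansion of~$z$ in~$X$.
As exchange relations involve no subtraction, no~$\deg_T$ is larger on this term than on~$z$, and~$\deg_X$ is smaller unless~$z \in X$.
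Thus~$\sum_j a_j \, h(x_j) < h(z)$ for all~$z \notin X$.
This says that the point attached to~$X$ is a simple vertex.
Since this inequality holds for all~$z$, and not only for those one mutation away from~$X$, we do not need to know beforehand that the $\g$-vector cones form a fan.

The description of the polytope by $\g$-vectors and dual $\cv$-vectors is that of~\cite{HPS}.
Our function~$h$ is an analogue of the sum of compatibility degrees, which is used there and in the work of N.~Ilten and K.~So on Gr\"obner cones~\cite{IltenSo}.
The other borrowed ideas are credited where they occur.
To our knowledge, the new points are the function~$h$, the global inequality it satisfies, and the direct derivation of sign-coherence from the Laurent phenomenon (see~\cite{BurcroffNeville} for a recent account of the known proofs).

Section~\ref{sec:clusterAlgebras} fixes notation and states the Laurent phenomenon, and Section~\ref{sec:fans} contains an elementary criterion for polytopality.
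We determine the constant terms of Laurent expansions in Section~\ref{sec:gvectors}, and prove Theorems~\ref{thm:main} and~\ref{thm:explicit} in Section~\ref{sec:polytopality}.
Section~\ref{sec:further} is not needed for these theorems.
It shows that any exchange submodular function can replace~$h$, which recovers all the polytopes~$\Asso^f(B_\circ)$ of~\cite{HPS}.
We do not revisit the results of~\cite{HPS} on the universal associahedron and on barycenters.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Finite type cluster algebras}
\label{sec:clusterAlgebras}

Our conventions are those of~\cite{FZ4}.
We write~$[a]_+ := \max(a,0)$, entrywise for vectors, and use multi-index notation for monomials.

\subsection{Principal coefficients}

Fix an integer $n \times n$ matrix~$B_\circ$ and a positive diagonal matrix $D = \operatorname{diag}(d_1, \dots, d_n)$ such that~$DB_\circ$ is skew-symmetric.
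Let~$X_\circ = (x_1^\circ, \dots, x_n^\circ)$ and~$y = (y_1, \dots, y_n)$ be indeterminates.
The \defn{seeds} are the triples~$(B, C, X)$ obtained from~$(B_\circ, I_n, X_\circ)$ by iterated mutations.
Here~$B$ and~$C$ are integer matrices with columns~$\mathbf{b}_j$ and~$\cv_j$, and the \defn{cluster}~$X = (x_1, \dots, x_n)$ consists of elements of~$\Q(X_\circ, y)$ called \defn{cluster variables}.
The \defn{mutation} in direction~$k$ replaces~$x_k$ by the element~$x'_k$ such that
\begin{equation}
\label{eq:exchange}
x_k x'_k = P_k := y^{[\cv_k]_+} X^{[\mathbf{b}_k]_+} + y^{[-\cv_k]_+} X^{[-\mathbf{b}_k]_+},
\end{equation}
and applies the usual matrix mutation to~$\left[\begin{smallmatrix} B \\ C \end{smallmatrix}\right]$.
In particular,
\begin{equation}
\label{eq:cMutation}
\cv'_k = -\cv_k
\qquad\text{and}\qquad
\cv'_j = \cv_j + [b_{kj}]_+ [\cv_k]_+ - [-b_{kj}]_+ [-\cv_k]_+ \quad\text{for } j \ne k.
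\end{equation}
Mutations are involutions.
In every seed, $DB$ is skew-symmetric, and~$X$ and~$y$ together generate the field~$\Q(X_\circ, y)$ freely.
We identify clusters that differ only by their order, and denote by~$\cX$ the set of all cluster variables.
The matrix~$B_\circ$ is of \defn{finite type} when~$\cX$ is finite.

\subsection{The Laurent phenomenon}

The following result is the one theorem on which our proof relies.
Note that the coefficients~$y_i$ are not inverted.

\begin{theorem}[{\cite[Thm.~3.1]{FZ1}, \cite[Prop.~11.2]{FZ2}}]
For any cluster~$X$, every cluster variable belongs to the ring~$L_X := \Z[y_1, \dots, y_n][x_1^{\pm1}, \dots, x_n^{\pm1}]$.
\end{theorem}

We call this expression the \defn{expansion} of the variable in~$X$.
As in the theory of upper bounds~\cite{BFZ}, we compare the expansions in two adjacent clusters.

\begin{lemma}
\label{lem:divisibility}
Consider a seed~$(B,C,X)$, an index~$k$, and the ring~$R := \Z[y][x_j^{\pm1} : j \ne k]$.
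If a cluster variable is written as~$z = \sum_m u_m x_k^m$ with~$u_m \in R$, then~$P_k$ divides~$u_m$ in~$R$ for all~$m < 0$.
\end{lemma}

\begin{proof}
The expansion of~$z$ in the adjacent cluster reads~$z = \sum_m v_m (x'_k)^{-m} = \sum_m v_m P_k^{-m} x_k^m$ with~$v_m \in R$.
Since~$b_{kk} = 0$, we have~$P_k \in R$, and so~$u_m = v_m P_k^{-m}$.
\end{proof}

\subsection{$\g$- and $\cv$-vectors}

Grade~$L_{X_\circ}$ by~$\Z^n$, giving to~$x_j^\circ$ the degree~$\mathbf{e}_j$ and to~$y_j$ the degree~$-B_\circ \mathbf{e}_j$.
Each cluster variable~$z$ is homogeneous~\cite[Prop.~6.1]{FZ4}, and its degree is by definition its \defn{$\g$-vector}~$\g(z)$.
The \defn{$\g$-vector fan}~$\Fan(B_\circ)$ consists of the cones~$\R_{\ge0} \, \g(X)$, for all clusters~$X$, and of their faces.
We do not assume that it is a fan.

The \defn{$\cv$-vectors} of a seed are the columns~$\cv_j$, and its \defn{dual $\cv$-vectors} are~$\cv_j^\vee := d_j^{-1} D \cv_j$.
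The latter are the $\cv$-vectors for the initial matrix~$-B_\circ^T = D B_\circ D^{-1}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Polytopes and normal fans}
\label{sec:fans}

We use outer normal fans, and refer to~\cite{Ziegler} for background.
The next criterion is the optimality test of the simplex method.
In this section, $\cX$ is any finite set, equipped with maps~$\g : \cX \to \R^n$ and~$f : \cX \to \R$.

\begin{proposition}
\label{prop:criterion}
Let~$\Delta$ be a non-empty family of $n$-element subsets covering~$\cX$, such that~$\g(X)$ is a basis of~$\R^n$ for each~$X \in \Delta$.
Define the point~$\p^f(X)$ by~$\dotprod{\g(x)}{\p^f(X)} = f(x)$ for all~$x \in X$.
Assume that, for each~$X \in \Delta$,
\begin{enumerate}[(a)]
\item for all~$x \in X$, there is~$X' \in \Delta$ with~$X \smallsetminus X' = \{x\}$;
\item for all~$z \in \cX \smallsetminus X$, we have~$\dotprod{\g(z)}{\p^f(X)} < f(z)$.
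\end{enumerate}
Then~$Q := \{ v \in \R^n \mid \dotprod{\g(z)}{v} \le f(z) \text{ for all } z \in \cX \}$ is a simple polytope, with one facet for each~$z \in \cX$ and one vertex~$\p^f(X)$ for each~$X \in \Delta$.
This vertex lies on the facet of~$z$ if and only if~$z \in X$, and its normal cone is~$\R_{\ge0} \, \g(X)$.
\end{proposition}

\begin{proof}
By~(b), the point~$\p^f(X)$ lies in~$Q$, and the inequalities that are tight at this point are exactly the $n$ independent ones indexed by~$X$.
It is thus a simple vertex with normal cone~$\R_{\ge0} \, \g(X)$, and the elements of~$X$ index the $n$ distinct facets through it.

It remains to see that~$Q$ is the convex hull of these points.
Given~$u \in \R^n$, choose~$X \in \Delta$ maximizing~$\dotprod{u}{\p^f(X)}$, and write~$u = \sum_{x \in X} a_x \, \g(x)$.
For~$x$ and~$X'$ as in~(a),
\[
0 \le \dotprod{u}{\p^f(X) - \p^f(X')} = a_x \big( f(x) - \dotprod{\g(x)}{\p^f(X')} \big),
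\]
so that~$a_x \ge 0$ by~(b).
Hence~$\dotprod{u}{v} \le \sum_{x \in X} a_x f(x) = \dotprod{u}{\p^f(X)}$ for all~$v \in Q$.
As~$u$ is arbitrary, no point of~$Q$ can be separated from the convex hull.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The $\g$-vectors as constant terms}
\label{sec:gvectors}

Let~$\pi$ be the evaluation at~$y = 0$.
It is a ring morphism to~$\Q(X_\circ)$, defined on the ring of fractions of elements of~$L_{X_\circ}$ whose denominator does not vanish at~$y = 0$.

The following facts are known~\cite{DWZ, GHKK, NZ}, and the last computation of the proof is that of T.~Nakanishi and A.~Zelevinsky~\cite{NZ}, where sign-coherence is a hypothesis.
We observe that Lemma~\ref{lem:divisibility} supplies this hypothesis at each step of the induction.
Finite type plays no role here.

\begin{proposition}
\label{prop:constantTerms}
Every seed~$(B,C,X)$ has the following properties.
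\begin{enumerate}[(i)]
\item $\pi(x_j) = X_\circ^{\g(x_j)}$ for all~$j$.
\item $\dotprod{\g(x_i)}{\cv_j^\vee} = \delta_{ij}$ for all~$i,j$. In particular, $\g(X)$ is a basis and no~$\cv_j$ is zero.
\item For each~$k$, there is a sign~$\varepsilon$ such that~$\varepsilon \cv_k \ge 0$, and~$\g(x_k) + \g(x'_k) = \sum_j [-\varepsilon b_{jk}]_+ \, \g(x_j)$.
\item In the expansion in~$X$ of any cluster variable~$z$, the only term free of~$y$ is~$X^a$, where the vector~$a$ is determined by~$\g(z) = \sum_j a_j \, \g(x_j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The initial seed satisfies~(i) and~(ii).
We assume that~$(B,C,X)$ does, and we prove~(iii) for this seed, then~(i) and~(ii) for its mutation in direction~$k$.

By~(i), the morphism~$\pi$ is defined on~$L_X$.
It kills the terms involving~$y$, and sends~$X^a$ to the monomial in~$X_\circ$ with exponent~$\sum_j a_j \, \g(x_j)$.
By~(ii), distinct~$a$ give distinct monomials.
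Therefore,
\begin{equation}
\tag{$*$}
\text{(iv) holds for every cluster variable~$z$ such that~$\pi(z) = X_\circ^{\g(z)}$.}
\end{equation}

Suppose that~$\cv_k$ has a negative entry~$c_{ik}$, and apply~$(*)$ to the initial variable~$z = x_i^\circ$.
Its expansion in~$X$ has a term~$X^a$ free of~$y$, with~$a_k = \dotprod{\mathbf{e}_i}{\cv_k^\vee} = d_i c_{ik} / d_k < 0$.
By Lemma~\ref{lem:divisibility}, the binomial~$P_k$ divides the coefficient of~$x_k^{a_k}$ in this expansion.
This coefficient has a term free of~$y$, so~$P_k$ has one too.
As~$[-\cv_k]_+ \ne 0$, this forces~$[\cv_k]_+ = 0$.
Thus, in all cases, $\varepsilon \cv_k \ge 0$ for some sign~$\varepsilon$.

Since~$\cv_k \ne 0$, exactly one term of~$P_k$ is free of~$y$, namely~$X^m$ with~$m_j := [-\varepsilon b_{jk}]_+$.
Applying~$\pi$ to~\eqref{eq:exchange}, we see that~$\pi(x'_k)$ is the monomial in~$X_\circ$ with exponent~$-\g(x_k) + \sum_j m_j \, \g(x_j)$.
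This monomial is a term of the expansion of~$x'_k$ in~$X_\circ$, so its exponent is~$\g(x'_k)$.
This proves~(iii), as well as~(i) for the new seed.

Next, \eqref{eq:cMutation} becomes~$\cv'_j = \cv_j + [\varepsilon b_{kj}]_+ \cv_k$ for~$j \ne k$.
Since~$d_k b_{kj} = -d_j b_{jk}$, we obtain
\[
\g(x'_k) = -\g(x_k) + \sum_{j \ne k} m_j \, \g(x_j),
\qquad
\cv_k'^\vee = -\cv_k^\vee,
\qquad
\cv_j'^\vee = \cv_j^\vee + m_j \, \cv_k^\vee \quad\text{for } j \ne k.
\]
The pairings with~$\g(x_i)$ are unchanged for~$i \ne k$, while~$\dotprod{\g(x'_k)}{\cv_k'^\vee} = 1$ and~$\dotprod{\g(x'_k)}{\cv_j'^\vee} = m_j - m_j = 0$ for~$j \ne k$.
This is~(ii) for the new seed.

By induction, (i), (ii) and~(iii) hold in all seeds.
In particular, $(*)$ applies to every cluster variable, which gives~(iv).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Polytopality}
\label{sec:polytopality}

For a cluster~$T$, write a non-zero element~$F \in \Q(X_\circ, y)$ as a quotient of polynomials in~$T$ and~$y$.
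Let~$\deg_T(F)$ be the total degree in~$y$ of the numerator minus that of the denominator.
The function~$\deg_T$ is additive on products, and non-negative on cluster variables.

Call~$F$ \defn{subtraction-free in~$T$} if the numerator and the denominator can be chosen with non-negative coefficients.
Such elements are closed under sums, products and quotients, and since no cancellation occurs in their sums, they satisfy
\begin{equation}
\label{eq:max}
\deg_T(F + G) = \max \big( \deg_T(F), \deg_T(G) \big).
\end{equation}
By~\eqref{eq:exchange}, every cluster variable is subtraction-free in every cluster.

Our first lemma is an instance of the standard fact that a subtraction-free Laurent polynomial tropicalizes to the support function of its Newton polytope.
It would be immediate from the positivity theorem~\cite{GHKK}, but does not require it.

\begin{lemma}
\label{lem:term}
If a monomial~$M$ appears in the expansion of a cluster variable~$z$ in a cluster~$X$, then~$\deg_T(M) \le \deg_T(z)$ for every cluster~$T$.
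\end{lemma}

\begin{proof}
For a non-zero~$F \in L_X$, let~$\nu(F)$ be the maximum of~$\deg_T$ over the monomials of~$F$.
This is the top degree for a grading of the domain~$L_X$, so~$\nu$ is additive on products.
When~$F$ has non-negative coefficients, its terms are subtraction-free in~$T$, so~$\nu(F) = \deg_T(F)$ by~\eqref{eq:max}.
Now~$zG = F$ for some non-zero~$F, G \in L_X$ with non-negative coefficients.
Hence
\[
\deg_T(M) \le \nu(z) = \nu(F) - \nu(G) = \deg_T(F) - \deg_T(G) = \deg_T(z). \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:strict}
If a cluster variable~$z$ and a cluster~$X$ satisfy~$\deg_X(z) = 0$, then~$z \in X$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:constantTerms}\,(iv), we have~$z = X^a$.
As~$\cv_k \ne 0$, the binomial~$P_k$ has two distinct terms, so it divides no monomial, and Lemma~\ref{lem:divisibility} gives~$a_k \ge 0$ for all~$k$.
Thus~$z$ is a non-constant monomial in~$X$ with non-negative exponents.

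Choose a cluster~$T$ containing~$z$.
From~$0 = \deg_T(z) = \sum_j a_j \deg_T(x_j)$, we get~$\deg_T(x_j) = 0$ whenever~$a_j > 0$.
By the previous paragraph, each such~$x_j$ is a non-constant monomial in~$T$ with non-negative exponents.
The element~$z$ of~$T$ is a product of~$\sum_j a_j$ of these monomials, so~$\sum_j a_j = 1$ and~$z \in X$.
\end{proof}

From now on, $B_\circ$ is of finite type.
There are then finitely many clusters, so that~$h = \sum_T \deg_T$ is well defined.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:explicit}]
We apply Proposition~\ref{prop:criterion} to the family of all clusters, with~$f = h$.
Each~$\g(X)$ is a basis by Proposition~\ref{prop:constantTerms}\,(ii), and mutation provides condition~(a).

For condition~(b), consider a cluster~$X$ and a cluster variable~$z \notin X$, and write~$\g(z) = \sum_j a_j \, \g(x_j)$.
By Proposition~\ref{prop:constantTerms}\,(iv), the monomial~$X^a$ appears in the expansion of~$z$ in~$X$.
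So~$\deg_T(X^a) \le \deg_T(z)$ for every cluster~$T$ by Lemma~\ref{lem:term}.
For~$T = X$ the inequality is strict, since~$\deg_X(X^a) = 0 < \deg_X(z)$ by Lemma~\ref{lem:strict}.
Summing over~$T$ yields
\[
\dotprod{\g(z)}{\p^h(X)} = \sum_j a_j \, h(x_j) = \sum_T \deg_T(X^a) < \sum_T \deg_T(z) = h(z).
\]
We thus obtain a simple polytope whose facets, vertices and incidences are those of the cluster variables and clusters, and whose normal cones at the vertices are the cones~$\R_{\ge0} \, \g(X)$.
It is a generalized associahedron with normal fan~$\Fan(B_\circ)$.
In particular, $\Fan(B_\circ)$ is a complete simplicial fan.
\end{proof}

\begin{example}
For~$B_\circ = \left[\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}\right]$, the clusters are the pairs~$\{z_i, z_{i+1}\}$ with indices modulo~$5$, where~$z_1, z_2$ are the initial variables and
\[
z_1 z_3 = y_1 + z_2, \quad z_2 z_4 = y_1 y_2 + z_3, \quad z_3 z_5 = y_2 + z_4, \quad z_4 z_1 = y_1 z_5 + 1, \quad z_5 z_2 = y_2 z_1 + 1.
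\]
The $\g$-vectors of~$z_1, \dots, z_5$ are~$\mathbf{e}_1, \mathbf{e}_2, \mathbf{e}_2 - \mathbf{e}_1, -\mathbf{e}_1, -\mathbf{e}_2$, and the values of~$h$ are~$4, 5, 3, 5, 4$.
The polytope is the pentagon with vertices~$(4,5)$, $(2,5)$, $(-5,-2)$, $(-5,-4)$ and~$(4,-4)$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Further realizations}
\label{sec:further}

\subsection{Exchange submodular functions}

Theorem~\ref{thm:main} is established in~\cite{HPS} for the following class of heights.
They are also required there to be positive, which we will not need.

\begin{definition}[\cite{HPS}]
A function~$f : \cX \to \R$ is \defn{exchange submodular} if
\[
f(x_k) + f(x'_k) > \sum_j [\varepsilon b_{jk}]_+ \, f(x_j)
\]
for every seed~$(B,C,X)$, every direction~$k$, and both signs~$\varepsilon$.
\end{definition}

\begin{theorem}[\cite{HPS}]
\label{thm:submodular}
For every exchange submodular function~$f$, the inequalities~$\dotprod{\g(z)}{v} \le f(z)$ for~$z \in \cX$ define a generalized associahedron~$\Asso^f(B_\circ)$ with normal fan~$\Fan(B_\circ)$.
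Its vertices are the points~$\p^f(X) = \sum_j f(x_j) \, \cv_j^\vee$.
\end{theorem}

\begin{proof}
The formula for~$\p^f(X)$ follows from Proposition~\ref{prop:constantTerms}\,(ii), and we only have to check condition~(b) of Proposition~\ref{prop:criterion}.
Let~$z \notin X$ and~$\g(z) = \sum_j a_j \, \g(x_j)$.
By Theorem~\ref{thm:explicit}, the vector~$\g(z)$ spans a ray of the fan~$\Fan(B_\circ)$ which is not a ray of~$\R_{\ge0} \, \g(X)$, so~$a_k < 0$ for some~$k$.
Let~$X'$ be obtained by mutation in direction~$k$.
Proposition~\ref{prop:constantTerms}\,(ii) and~(iii) give
\[
\p^f(X') = \p^f(X) - \gamma \, \cv_k^\vee
\qquad\text{with}\qquad
\gamma = f(x_k) + f(x'_k) - \sum_j [-\varepsilon b_{jk}]_+ \, f(x_j) > 0.
\]
So the quantity~$\dotprod{\g(z)}{\p^f(X)}$ increases by~$-\gamma a_k > 0$ when passing from~$X$ to~$X'$.
As there are finitely many clusters, iterating this step leads to a cluster containing~$z$, where this quantity equals~$f(z)$.
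\end{proof}

\subsection{Three examples}

In each of the following cases, exchange submodularity is read directly on the exchange relation.

\begin{example}
The function~$h$ is exchange submodular.
Indeed, \eqref{eq:exchange} and~\eqref{eq:max} give
\[
\deg_T(x_k) + \deg_T(x'_k) \ge \sum_j [\pm b_{jk}]_+ \deg_T(x_j)
\]
for every cluster~$T$, and for~$T = X$ the left side is positive while the right side vanishes.
Moreover, $h$ is positive by Lemma~\ref{lem:strict}, since no variable belongs to all clusters.
\end{example}

\begin{example}
Let~$f(z)$ be the logarithm of the positive number obtained by evaluating~$z$ at~$x_i^\circ = y_i = 1$ for all~$i$.
Then~$f$ is exchange submodular, because a sum of two positive numbers exceeds each of them.
For a reader who grants the fan property, this sentence replaces the use of~\cite[Lem.~2.4]{CFZ} in~\cite{HPS}.
For instance, the cyclic matrix of type~$A_3$ with~$b_{21} = b_{32} = b_{13} = 1$ yields the associahedron
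\[
\big\{ v \in \R^3 \;\big|\; -\log 3 \le v_i \le 0 \text{ and } v_{i-1} - v_i \le \log 2 \text{ for all } i \in \Z/3\Z \big\}.
\]
\end{example}

\begin{example}
The balanced associahedron of~\cite{HPS} corresponds to~$f(z) = \frac{1}{2} \sum_{w \in \cX} (w \,\|\, z)$, where~$(w \,\|\, z)$ is the compatibility degree and~$(w \,\|\, w) = 0$.
By a theorem of C.~Ceballos and V.~Pilaud~\cite{CeballosPilaud}, for~$w \ne z$ the number~$(w \,\|\, z)$ is the order of the pole along~$w = 0$ of the expansion of~$z$ in any cluster containing~$w$.
This order is additive on products, vanishes on the~$y_i$, and satisfies the analogue of~\eqref{eq:max}.
Hence
\[
(w \,\|\, x_k) + (w \,\|\, x'_k) \ge \sum_j [\pm b_{jk}]_+ \, (w \,\|\, x_j)
\]
for all~$w \notin X \cup \{x'_k\}$ (compare~\cite{IltenSo}).
For~$w \in X \smallsetminus \{x_k\}$ both sides vanish, and for~$w \in \{x_k, x'_k\}$ they are equal to~$1$ and~$0$.
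Summing over~$w$ shows that~$f$ is exchange submodular, so Theorem~\ref{thm:submodular} covers the balanced associahedron as well.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
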